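# Photon Bose–Einstein Condensation Beyond Mean Field: Exact Critical Photon Number and the Boundary to Lasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photons in a dye-filled microcavity condense although they are permanently pumped and lost. Their mode occupations are commonly described by an open-dissipative Bose–Einstein distribution, which rests on factorizing the correlations between photons and molecules. Here we drop this approximation and analyze the stationary state of the full multimode master equation in a two-dimensional harmonic trap. We prove that the distribution becomes exact in the thermodynamic limit, with a power-law error bound, for every cavity loss and every pump rate, including the threshold. The critical photon number is given by a single integral over the dye spectrum. A condensation transition exists if and only if the cavity loss lies below an explicit value $\Gamma_*$. If some excited mode has a higher ratio of emission to loss than the ground mode, the critical photon number diverges at $\Gamma_*$. This yields a sharp boundary between a photon condensate and a laser, which does not require population inversion.

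## 1 Introduction

Bose–Einstein condensation (BEC) of light was observed in 2010 in a dye-filled microcavity [1]. As in a laser, photons leak through the mirrors and are replaced by an external pump. P. Kirton and J. Keeling described these processes by a Lindblad master equation [2,3]. By factorizing photon–molecule correlations they obtained rate equations, whose steady state is a Bose–Einstein distribution with an additional loss term.

J. Krauß, E. Stein, and A. Pelster [4] studied this open-dissipative Bose–Einstein distribution numerically. For a realistic cavity they found a critical photon number of 45052 instead of the closed-system value 40976, with a linear dependence on the loss in the range examined. They concluded that this distribution is the appropriate statistics of a photon BEC. They also proposed the sign of the population inversion as a criterion for distinguishing a condensate from a laser.

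It is known from the rate equations that large losses favor an excited mode over the ground mode [3,5,6]. A. Loirette-Pelous and J.-J. Greffet [7] expressed this selection in terms of the ratio of loss to absorption, and the continuum limit of a planar cavity was treated in Ref. [8]. For a linear Langevin model of a laser, B. Fischer and R. Weill [9] recognized that condensation requires an integral over the loss-gain spectrum to converge at its minimum. The same mechanism appears below.

Studies beyond factorization have considered the condensate mode alone or truncated the hierarchy of moments [3,10,11]. Recent work on other driven Bose gases also relies on decoupling [12]. To our knowledge, it has not been shown that the multimode master equation itself condenses. The large number of molecules does not settle this question. In the thermodynamic limit the number of modes grows equally fast, and the lowest modes respond to arbitrarily small changes of the dye excitation.

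We answer the question without any closure. Section 2 introduces the model, and Section 3 defines the thermodynamic limit and the relevant parameters. Section 4 proves that the exact stationary state follows the open-dissipative distribution. Section 5 derives the resulting phase diagram and discusses the influence of cavity and non-radiative losses. Section 6 gives a summary and an outlook.

## 2 Master Equation Description

We first formulate the master equation as a jump process. Afterwards we collect the basic properties of its stationary state and recall the rate-equation solution with which it will be compared.

### 2.1 Model

The cavity frequencies are $\omega_\ell=\omega_{\rm cut}+\ell\Omega$, and shell $\ell$ contains $\ell+1$ modes. We label the modes by $i$, their shells by $\ell_i$, and the ground mode by $i=0$. Dimensionless energies are

$$
\varepsilon_i=\lambda\ell_i,\qquad \lambda=\hbar\beta\Omega,\qquad \beta=1/k_{\rm B}T .
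$$

All modes in a fixed spectral window $0\le\varepsilon\le E$ are included. They couple to $M$ identical molecules with the absorption and emission coefficients $B_{12}$ and $B_{21}$. We write $a=MB_{12}$, $b=MB_{21}$, and $\sigma=a+b$. The Kennard–Stepanov relation then reads

$$
a(\varepsilon)=b(\varepsilon)\,e^{\varepsilon-\Delta},\qquad \Delta=\hbar\beta(\omega_{\rm ZPL}-\omega_{\rm cut}), \tag{1}
$$

where $\omega_{\rm ZPL}$ is the zero-phonon line. The cavity loss rate is $\kappa(\varepsilon)$, with $\kappa(0)=\Gamma_{\rm c}$. An index $i$ denotes evaluation at $\varepsilon_i$.

In the master equation of Refs. [2,3] the Hamiltonian is diagonal in the number basis, and each jump operator maps number states to number states. The populations therefore obey a closed Markov process without further approximation. Its variables are the photon numbers $n_i$ and the number $m=Mf$ of excited molecules:

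| Process | Change | Rate |
|---|---|---|
| Emission | $n_i\to n_i+1,\ m\to m-1$ | $b_if(n_i+1)$ |
| Absorption | $n_i\to n_i-1,\ m\to m+1$ | $a_i(1-f)n_i$ |
| Cavity loss | $n_i\to n_i-1$ | $\kappa_in_i$ |
| Pump | $m\to m+1$ | $pM(1-f)$ |
| Non-radiative decay | $m\to m-1$ | $\Gamma_{\rm nr}Mf$ |

For an observable $O$, the generator $\mathcal LO$ is the sum over all processes of the rate times the change of $O$.

### 2.2 Steady State

Let $p>0$ and $\kappa_{\min}=\min\kappa>0$. The process is irreducible, and the excitation number $X=m+\sum_in_i$ obeys

$$
\mathcal L\,2^X\le 2^X\left[pM-\tfrac12\kappa_{\min}(X-M)\right].
$$

The right-hand side is at most $-2^X$ plus a constant, and each value of $X$ belongs to finitely many states. By the Foster–Lyapunov criterion [13], the process is then non-explosive and has a unique stationary state with $\langle 2^X\rangle<\infty$. Brackets always refer to this state. Consequently,

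$$
\langle\mathcal LO\rangle=0 \tag{2}
$$

for every polynomially bounded $O$. The choice $O=X$ gives

$$
\sum_i\kappa_i\langle n_i\rangle\le pM . \tag{3}
$$

### 2.3 Rate-Equation Solution

Replacing $\langle fn_i\rangle$ by a product gives the rate equations of Refs. [2,4]. Their steady state consists of an excitation fraction $\bar f$ and occupations

$$
N_i=\frac{b_i\bar f}{d_i},\qquad d_i=\sigma_i(F_i-\bar f),\qquad F(\varepsilon)=\frac{a(\varepsilon)+\kappa(\varepsilon)}{\sigma(\varepsilon)}, \tag{4}
$$

which satisfy the balance

$$
M\left[p-(p+\Gamma_{\rm nr})\bar f\right]=\sum_i\kappa_iN_i . \tag{5}
$$

Here $F_i$ is the excitation at which gain compensates loss in mode $i$. On $0\le\bar f<\min_iF_i$ the left side of Eq. (5) decreases, while the right side increases from zero to infinity. Thus there is exactly one solution, and it obeys $0<\bar f<1$.

With $\mu=\hbar\omega_{\rm ZPL}+\beta^{-1}\ln[\bar f/(1-\bar f)]$, Eq. (4) is the open-dissipative Bose–Einstein distribution

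$$
N_i=\frac{1}{e^{\beta(\hbar\omega_{\ell_i}-\mu)}-1+\kappa_i/(b_i\bar f)} . \tag{6}
$$

We use this solution only as a reference point. In terms of the deviations $y=f-\bar f$ and $\delta n_i=n_i-N_i$, the exact drifts are

$$
J_i\equiv\mathcal Ln_i=(\sigma_in_i+b_i)\,y-d_i\,\delta n_i, \tag{7}
$$

$$
\mathcal Lm=-(p+\Gamma_{\rm nr})My-\sum_i\left(J_i+\kappa_i\,\delta n_i\right). \tag{8}
$$

## 3 Relevant Parameters

We now specify the thermodynamic limit and identify the parameter combinations that control it. We then evaluate Eqs. (4) and (5) in this limit.

### 3.1 Scaling and Critical Loss

The area of the thermal cloud grows like $\lambda^{-2}$. A thermodynamic limit at fixed temperature and dye concentration therefore means

$$
\lambda\to0,\qquad M=\lceil\rho\lambda^{-2}\rceil .
$$

We keep fixed $\rho>0$, $p>0$, $\Gamma_{\rm nr}\ge0$, $E$, $\Delta$, and the functions $b$ and $\kappa$, which are assumed to be smooth and positive on $[0,E]$. The symbols $c$ and $C$ denote positive constants that depend on these data, but neither on $\lambda$ nor on a mode index. Throughout, $\lambda$ is sufficiently small.

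When $\Gamma_{\rm c}$ is varied, the shape $\kappa(\varepsilon)/\Gamma_{\rm c}$ stays fixed. We define

$$
\eta=\frac{\Gamma_{\rm c}}{b_0F_0}=\frac{\Gamma_{\rm c}\,\sigma_0}{b_0(a_0+\Gamma_{\rm c})},\qquad
\chi(\varepsilon)=\frac{e^\varepsilon-u(\varepsilon)}{e^\varepsilon-1},\qquad
u(\varepsilon)=\frac{\kappa(\varepsilon)/b(\varepsilon)}{\Gamma_{\rm c}/b_0}. \tag{9}
$$

The parameter $\eta$ is the loss term of Eq. (6) for the ground mode at threshold. It increases with $\Gamma_{\rm c}$, and $\eta<1$ is equivalent to $F_0<1$. The function $\chi$ is independent of $\Gamma_{\rm c}$ and smooth, with $\chi(0)=1-u'(0)$.

Using Eq. (1) and $a_0(1-F_0)=b_0F_0-\Gamma_{\rm c}$, one finds

$$
\frac{\sigma(\varepsilon)[F(\varepsilon)-F_0]}{b(\varepsilon)F_0}=(1-\eta)e^\varepsilon+\eta u(\varepsilon)-1=(e^\varepsilon-1)\left[1-\eta\chi(\varepsilon)\right]. \tag{10}
$$

This motivates the critical loss

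$$
\Gamma_*=\frac{a_0b_0}{\chi_*\sigma_0-b_0},\qquad \chi_*=\max\Big\{1,\ \max_{[0,E]}\chi\Big\}. \tag{11}
$$

Indeed, $\Gamma_{\rm c}<\Gamma_*$ means $\eta\chi_*<1$. By Eq. (10), this is equivalent to the two conditions

$$
F_0<1\qquad\text{and}\qquad F(\varepsilon)-F_0\ge c\,\varepsilon\ \text{ on }[0,E]\text{ for some }c>0. \tag{12}
$$

### 3.2 Continuum Limit of the Rate Equations

For $0\le f\le F_{\min}=\min F$, let

$$
\Phi(f)=\int_0^E\frac{\varepsilon\,\kappa\,b\,f}{\sigma\,(F-f)}\,d\varepsilon,\qquad
\Psi(f)=\rho\left[p-(p+\Gamma_{\rm nr})f\right]-\Phi(f).
$$

The value $\Phi(F_{\min})$ is finite exactly when the second condition in Eq. (12) holds. Otherwise $F$ has a minimum at some $\varepsilon_*>0$, near which $F-F_{\min}\le C|\varepsilon-\varepsilon_*|$, or a minimum at zero with $F-F_{\min}\le C\varepsilon^2$. In both cases the integral diverges.

The function $\Psi$ decreases strictly, and $\Psi(0)>0$. Let $f_\infty>0$ be its zero if it has one, and $f_\infty=F_{\min}$ otherwise. For every fixed $f<F_{\min}$, the difference of the two sides of Eq. (5), multiplied by $\lambda^2$, tends to $\Psi(f)$ by convergence of Riemann sums. If $f_\infty=F_{\min}$, then $\Phi(F_{\min})$ is finite, so that $\bar f<F_0=F_{\min}$. Monotonicity thus gives $\bar f\to f_\infty$ in all cases.

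If $f_\infty<F_{\min}$, all $d_i$ are bounded away from zero. Otherwise $d_i\ge\sigma_i(F_i-F_0)\ge c\varepsilon_i$. Hence, for every pump and every loss,

$$
c\,\varepsilon_i\le d_i\le C,\qquad c\le d_iN_i\le C . \tag{13}
$$

In particular, the $N_i$ of each excited shell add up to at most $C/\lambda$. Dominated convergence and Eq. (5) now yield

$$
\lambda^2\sum_{i\ne0}N_i\to\nu_{\rm th}=\int_0^E\frac{\varepsilon\,b\,f_\infty}{\sigma\,(F-f_\infty)}\,d\varepsilon,\qquad
\lambda^2N_0\to\nu_0=\frac{\Psi(f_\infty)}{\Gamma_{\rm c}} . \tag{14}
$$

## 4 Exactness of the Open-Dissipative Distribution

This section compares the exact stationary state with Eq. (6).

**Theorem 1.** *Let $R=\lambda^{-2/3}\ln(1/\lambda)$. For every $\Gamma_{\rm c}>0$ and $p>0$, the stationary state of the master equation obeys*

$$
\langle(f-\bar f)^2\rangle\le C\lambda^2R, \tag{15}
$$

$$
\Big\langle\max_{k\ge0}\Big|\sum_{\ell_i\le k}(n_i-N_i)\Big|\Big\rangle\le \frac{CR}{\lambda}. \tag{16}
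$$

*Individual modes satisfy*

$$
\left|\frac{\langle n_i\rangle}{N_i}-1\right|\le C\sqrt{\frac R{\ell_i}}\qquad(\ell_i\ge R), \tag{17}
$$

$$
\sum_{k=0}^\infty\left|{\rm Prob}(n_i=k)-\frac{N_i^k}{(1+N_i)^{k+1}}\right|\le\frac{C\sqrt R}{\ell_i}\qquad(\ell_i\ge1). \tag{18}
$$

The total photon number is of order $\lambda^{-2}$. On this scale, Eq. (16) controls the condensate, the thermal cloud, and the whole cumulative spectrum up to an error $O(\lambda^{1/3}\ln\lambda^{-1})$. Since there are about $E/\lambda\gg R$ shells, the right-hand sides of Eqs. (17) and (18) tend to zero for all but a vanishing fraction of them.

The proof applies Eq. (2) to suitable observables. The logarithmic ones resemble the Lyapunov functions for species competing for a single resource [14]. Treating every mode separately would accumulate an error of order $\lambda^{-2}$, which is too large. We therefore do so only for the lowest modes and combine the others into narrow bands.

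### 4.1 Dye Balance

Each molecular transition changes $y$ by $\pm1/M$. Thus $\mathcal L(My^2/2)=y\,\mathcal Lm+Q/2M$, where $Q$ is the total rate of these transitions. There are at most $C\lambda^{-2}$ modes, so Eq. (3) gives $\langle Q\rangle\le CM$. Equations (2) and (8) then imply

$$
(p+\Gamma_{\rm nr})M\langle y^2\rangle+\sum_iI_i\le C,\qquad I_i=\big\langle y\,(J_i+\kappa_i\,\delta n_i)\big\rangle . \tag{19}
$$

The next two subsections bound the $I_i$ from below.

### 4.2 Low-Lying Modes

We consider one mode and suppress its index. Its net gain $G=\sigma f-a-\kappa=\sigma y-d$ is bounded, and $J=Gn+bf$. For the harmonic number $H(n)=\sum_{k=1}^n1/k$ we have

$$
\mathcal LH=bf-\left[a(1-f)+\kappa\right]\mathbf 1_{n\ge1}\ge G .
$$

Hence $\langle G\rangle\le0$, which is an exact form of gain clamping. Furthermore, $\langle J\rangle=0$ gives $\langle Gn\rangle=-b\langle f\rangle$. Inserting $\sigma y=G+d$ into the definition of $I$ leads to

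$$
\sigma I=\langle G^2n\rangle+b\langle Gf\rangle-\kappa b\langle f\rangle-\kappa N\langle G\rangle+\kappa d\langle n\rangle-\kappa dN .
$$

The first and fourth terms are non-negative. The second, third, and last terms are bounded. Therefore

$$
I_i\ge c\,d_i\langle n_i\rangle-C . \tag{20}
$$

We use this estimate for the modes with $\ell_i<\ell_{\rm low}=\lceil\lambda^{-1/3}\rceil$. There are at most $CR$ of them.

### 4.3 Bands of Modes

Set $\theta=\lambda^{2/3}$. We divide the remaining shells into intervals $[k,k']$ with $k'\le(1+\theta)k$, called bands. If each interval is chosen as long as possible, the starting points grow at least by the factor $1+\theta$. Thus at most $CR$ bands are needed.

Fix a band containing $g>\ell_{\rm low}$ modes, and let $d$, $\kappa$, and $\sigma$ denote the values on its lowest shell. Smoothness and Eq. (13) give, for all modes of the band,

$$
|d_i-d|+|\kappa_i-\kappa|+|\sigma_i-\sigma|\le C\theta d . \tag{21}
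$$

With sums running over the band, we define

$$
Z=\sum n_i,\quad \bar Z=\sum N_i,\quad z=Z-\bar Z,\quad W=\sigma Z+\sum b_i,\quad \bar W=W-\sigma z .
$$

These quantities obey $c(Z+g)\le W\le C(Z+g)$, $\ cg\le d\bar Z\le Cg$, and $\bar W\le Cg/d$. Summing Eq. (7) yields

$$
J\equiv\sum J_i=Wy-dz+r,\qquad K\equiv\sum\kappa_i\,\delta n_i=\kappa z+r'. \tag{22}
$$

Because of Eq. (21) and $|y|\le1$, the remainders satisfy

$$
|r|+|r'|\le C\theta d\,(Z+\bar Z). \tag{23}
$$

Now let $S(Z)$ have the increments $S(Z+1)-S(Z)=z/W$, and let $v\le CZ$ be the rate at which $Z$ decreases. For $Z\ge1$, two successive increments differ by $\bar W/[W(W-\sigma)]$, and $W-\sigma\ge cZ$. For $Z=0$ we have $v=0$. It follows that $\mathcal LS\le Jz/W+C\bar W/W$, so Eq. (2) gives

$$
\langle Jz/W\rangle\ge-C\langle\bar W/W\rangle . \tag{24}
$$

If $Z\ge\bar Z/2$, then $\bar W/W\le2$. Otherwise $\bar W/W=1+\sigma|z|/W$ and $|z|\le2z^2/\bar Z\le Cdz^2/g$. In both cases

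$$
\frac{\bar W}{W}\le2+\frac Cg\,\frac{dz^2}{W}. \tag{25}
$$

The central step is an algebraic identity. With $j=Wy-dz$, Eq. (22) gives

$$
Wy\,(J+K)-(\kappa+d)\,Jz=j^2+\kappa dz^2+j(r+r')+z(dr'-\kappa r). \tag{26}
$$

The mixed term $jz$ has cancelled, regardless of whether the dye amplifies or absorbs in this band. Completing squares and using Eq. (23), we bound the right-hand side from below by

$$
\frac{\kappa dz^2}2-\frac{(r+r')^2}4-\frac{(dr'-\kappa r)^2}{2\kappa d}\ \ge\ \frac{\kappa dz^2}2-C\theta^2d\,(Z+\bar Z)^2 .
$$

Next we divide Eq. (26) by $W$, use $(Z+\bar Z)^2\le8Z^2+2z^2$ and $Z\le CW$, and take the average. Together with Eqs. (24) and (25), this gives

$$
\sum I_i=\langle y(J+K)\rangle\ge\Big(\frac\kappa2-C\theta^2-\frac Cg\Big)\,d\Big\langle\frac{z^2}W\Big\rangle-C-C\theta^2\langle Z\rangle . \tag{27}
$$

For small $\lambda$ the prefactor exceeds $\kappa/4$.

We insert Eqs. (20) and (27) into Eq. (19). The constants contribute at most $CR$. By Eq. (3), the last terms of Eq. (27) add up to at most $C\theta^2\lambda^{-2}\le CR$. Labeling the bands by $\mathcal B$, we arrive at

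$$
M\langle y^2\rangle+\sum_{\ell_i<\ell_{\rm low}}d_i\langle n_i\rangle+\sum_{\mathcal B}d_{\mathcal B}\Big\langle\frac{z_{\mathcal B}^2}{W_{\mathcal B}}\Big\rangle\le CR . \tag{28}
$$

This proves Eq. (15).

### 4.4 Thermal Cloud and Condensate

All excited modes have $d_i\ge c\lambda$. Equations (13) and (28) therefore give

$$
\sum_{0<\ell_i<\ell_{\rm low}}\langle n_i+N_i\rangle\le CR/\lambda . \tag{29}
$$

For $U=\sum_{\mathcal B}\langle|z_{\mathcal B}|\rangle$ we use the Cauchy–Schwarz inequality and $\langle W\rangle\le Cg/d+C\langle|z|\rangle$:

$$
U^2\le CR\sum_{\mathcal B}\frac{\langle W_{\mathcal B}\rangle}{d_{\mathcal B}}
\le CR\left[\sum_{1\le\ell\le E/\lambda}\frac{\ell+1}{(\lambda\ell)^2}+\frac U\lambda\right].
$$

The last sum is at most $C\lambda^{-2}\ln(1/\lambda)$. Solving the quadratic inequality yields

$$
U\le CR/\lambda . \tag{30}
$$

The ground mode is determined by the excitation balance. For $\xi=My+\sum_i\delta n_i$, Eqs. (7) and (8) give

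$$
\mathcal L\xi=-\Gamma_{\rm c}\,\xi+\Xi,\qquad \Xi=(\Gamma_{\rm c}-p-\Gamma_{\rm nr})My+\sum_{i\neq0}(\Gamma_{\rm c}-\kappa_i)\,\delta n_i .
$$

A band contributes $(\Gamma_{\rm c}-\kappa)z-r'$ to the sum. By Eqs. (3) and (23), the $\langle|r'|\rangle$ add up to at most $C\theta\lambda^{-2}$. Together with Eqs. (15), (29), and (30), this shows $\langle|\Xi|\rangle\le CR/\lambda$.

We now choose the observable $\psi(\xi)=(\xi^2+\lambda^{-2})^{1/2}$. It satisfies $|\psi'|\le1$, $\psi''\le\lambda$, and $\xi\psi'\ge|\xi|-1/\lambda$. Since $\xi$ jumps by $\pm1$ at a mean rate of at most $C\lambda^{-2}$,

$$
0=\langle\mathcal L\psi\rangle\le-\Gamma_{\rm c}\langle|\xi|\rangle+\langle|\Xi|\rangle+C/\lambda .
$$

Thus $\langle|\xi|\rangle\le CR/\lambda$. The same bound follows for $\delta n_0=\xi-My-\sum_{i\ne0}\delta n_i$.

Finally, a partial sum in Eq. (16) cuts at most one band. The incomplete part contributes at most $|z|+2\bar Z$. A band has at most $1+\theta E/\lambda$ shells, so $\bar Z\le C\lambda^{-4/3}\le CR/\lambda$. This proves Eq. (16).

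### 4.5 Individual Modes

Given a shell $\ell\ge R$, we split its band so that the shell forms a band of its own. This adds at most two bands, and Eq. (28) remains valid with a constant independent of $\ell$. The Cauchy–Schwarz inequality gives

$$
\langle|z|\rangle^2\le\frac{CR}{d}\left(\frac gd+\langle|z|\rangle\right).
$$

With $\bar Z\ge cg/d$ and $g=\ell+1>R$, we obtain $\langle|z|\rangle/\bar Z\le C\sqrt{R/g}$. The stationary state is unique and hence symmetric under permutations within the shell. This proves Eq. (17).

For the counting statistics of one mode, let $P_k={\rm Prob}(n=k)$ and $q=N/(1+N)=b\bar f/(d+b\bar f)$. Stationarity balances the probability currents between $k$ and $k+1$:

$$
\langle bf\,\mathbf 1_{n=k}\rangle=\langle[a(1-f)+\kappa]\,\mathbf 1_{n=k+1}\rangle .
$$

Inserting $f=\bar f+y$ shows that $\gamma_k=P_{k+1}-qP_k$ satisfies

$$
\sum_k|\gamma_k|\le\frac{\sigma\langle|y|\rangle}{d+b\bar f}.
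$$

The deviations $D_k=P_k-(1-q)q^k$ obey $D_{k+1}=qD_k+\gamma_k$ and $D_0=-\sum_k\gamma_k$. Hence

$$
\sum_k|D_k|\le\frac2{1-q}\sum_k|\gamma_k|\le\frac{2\sigma\langle|y|\rangle}{d}.
$$

Equations (13) and (15) now give Eq. (18), which completes the proof of Theorem 1. ∎

## 5 Phase Diagram and Discussion

Theorem 1 transfers the limits of Section 3 to the master equation. We first state the resulting phase diagram. We then examine the role of the cavity, the distinction from a laser, and the non-radiative losses.

### 5.1 Thermodynamic Limit

**Theorem 2.** *As $\lambda\to0$, the stationary random variables $\lambda^2n_0$ and $\lambda^2\sum_{i\ne0}n_i$ converge in mean to $\nu_0$ and $\nu_{\rm th}$ of Eq. (14). Write $\nu=\nu_0+\nu_{\rm th}$.*

*(i) For $\Gamma_{\rm c}<\Gamma_*$ there is a transition at*

$$
p_{\rm c}=\frac{\Gamma_{\rm nr}F_0+\Phi(F_0)/\rho}{1-F_0},\qquad\text{with}\qquad \nu_0=\frac{\rho(1-F_0)}{\Gamma_{\rm c}}\max\{0,\,p-p_{\rm c}\}. \tag{31}
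$$

*For $p\ge p_{\rm c}$ the thermal cloud is saturated at the critical photon number $N_{\rm c}\simeq\nu_{\rm c}/\lambda^2$, where*

$$
\boxed{\ \nu_{\rm c}=\int_0^E\frac{\varepsilon\,d\varepsilon}{(e^\varepsilon-1)\,[1-\eta\chi(\varepsilon)]}\ } \tag{32}
$$

*The condensate fraction $n_0/\sum_in_i$ converges in probability to $\max\{0,\,1-\nu_{\rm c}/\nu\}$.*

*(ii) For $\Gamma_{\rm c}\ge\Gamma_*$ there is no transition. For every $p>0$, the photon number of the most populated shell is $o(\lambda^{-2})$ in mean, and $\nu$ is an analytic function of $p$.*

*Proof.* Convergence follows from Eqs. (14) and (16).

In case (i), Eq. (12) gives $F_{\min}=F_0<1$ and $\Psi(F_0)=\rho(1-F_0)(p-p_{\rm c})$. For $p<p_{\rm c}$, the function $\Psi$ has a zero below $F_0$, so $\nu_0=0$ and $\nu_{\rm th}<\nu_{\rm c}$. For $p\ge p_{\rm c}$ we have $f_\infty=F_0$, and Eq. (10) turns $\nu_{\rm th}$ into Eq. (32).

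In case (ii), either $\Phi(F_{\min})=\infty$ or $F_{\min}=F_0\ge1$. Both imply $\Psi(F_{\min})<0$ for every $p$. Thus $f_\infty<F_{\min}$ is a simple zero of an analytic function, so $\nu_0=0$ and $\nu$ is analytic in $p$. The $N_i$ of each shell add up to $O(1/\lambda)$. By Eq. (16), the largest deviation from these values is $O(R/\lambda)$ in mean. ∎

### 5.2 Cavity Influence

For $\eta=0$, Eq. (32) gives the closed-system value $\nu_{\rm c}^{(0)}$, which tends to $\zeta(2)$ for large $E$. Let an overline denote the average with the normalized weight $\varepsilon/(e^\varepsilon-1)$. Jensen's inequality yields

$$
\frac{\nu_{\rm c}}{\nu_{\rm c}^{(0)}}=\overline{\left(1-\eta\chi\right)^{-1}}\ \ge\ \frac1{1-\eta\overline\chi}, \tag{33}
$$

and the relative shift at small loss is $\eta\overline\chi+O(\eta^2)$.

By Eq. (1), $\chi(\varepsilon)\ge0$ is equivalent to $a(\varepsilon)/\kappa(\varepsilon)\ge a_0/\Gamma_{\rm c}$. Losses therefore raise $N_{\rm c}$ when the excited modes are better thermalized than the ground mode, and lower it in the opposite case. For constant $a/\kappa$ there is no shift, in agreement with Ref. [7].

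The linear law of Ref. [4] appears as a special case. If $b/\kappa$ is constant, then $\chi\equiv1$. Since Eq. (6) gives $e^{\beta(\hbar\omega_{\rm cut}-\mu_{\rm c})}=1-\eta$ at saturation, we obtain

$$
\frac{\nu_{\rm c}}{\nu_{\rm c}^{(0)}}=\frac{1+\Gamma_{\rm c}/a_0}{1-\Gamma_{\rm c}/b_0}=e^{\beta(\mu_{\rm c}-\hbar\omega_{\rm cut})}. \tag{34}
$$

For $\Gamma_{\rm c}\ll b_0$, the critical number is linear in the loss, while the chemical potential is logarithmic.

Reference [4] reports $\beta\mu_{\rm c}\approx80.08$ and $\hbar\beta\omega_{\rm cut}\approx79.98$. In the approximation of a flat spectrum, Eq. (34) then predicts a factor of about $1.1$, which matches the ratio $45052/40976$. Thus the marginal shift of the chemical potential and the sizable shift of $N_{\rm c}$ found there are the same effect.

### 5.3 Photon BEC versus Laser

Suppose that $b/\kappa$ exceeds its cut-off value somewhere in the window. This is the case for a constant loss rate and a cut-off on the red side of the emission maximum. Then $\chi_*=\max\chi>1$, and the linear law cannot persist.

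The quantity $t=1-\eta\chi_*$ vanishes linearly as $\Gamma_{\rm c}\to\Gamma_*$. At $t=0$ the integrand of Eq. (32) is not integrable near a maximum of $\chi$. By Fatou's lemma, the critical photon number therefore diverges.

The form of the divergence follows from $1-\eta\chi=t+\eta(\chi_*-\chi)$. If the maximum is attained only at the cut-off and $\chi'(0)<0$, the denominator is linear there, and

$$
\nu_{\rm c}=\frac{\chi_*}{|\chi'(0)|}\ln\frac1t+O(1). \tag{35}
$$

If it is attained only at an interior point $\varepsilon_*$ with $\chi''(\varepsilon_*)<0$, the integrand is locally Lorentzian, and

$$
\nu_{\rm c}\simeq\frac{\pi\varepsilon_*}{e^{\varepsilon_*}-1}\sqrt{\frac{2\chi_*}{|\chi''(\varepsilon_*)|\,t}}. \tag{36}
$$

As an example, take a constant loss rate and $b=b_0e^{\alpha\varepsilon}$ with $\alpha>0$. The function $\chi=1+(1-e^{-\alpha\varepsilon})/(e^\varepsilon-1)$ decreases, with $\chi(0)=1+\alpha$ and $\chi'(0)=-\alpha(1+\alpha)/2$. Hence

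$$
\Gamma_*=\frac{a_0}{\alpha+(1+\alpha)e^{-\Delta}},\qquad \nu_{\rm c}=\frac2\alpha\ln\frac1t+O(1). \tag{37}
$$

Beyond $\Gamma_*$, the limiting spectrum is a continuous density at every pump rate. This does not contradict the selection of an excited shell in a finite cavity [3,5,6]. It shows that no fixed pump rate achieves this selection as $\Omega\to0$. In the thermodynamic limit, a photon BEC thus has a saturated thermal cloud and a phase transition, whereas the laser regime has neither.

The population inversion does not locate this boundary. We always have $f_\infty\le F_0$, and $F_0<1/2$ for $\Gamma_{\rm c}<(b_0-a_0)/2$. In the whole range

$$
\Gamma_*\le\Gamma_{\rm c}<(b_0-a_0)/2
$$

the inversion is therefore negative, although no condensate forms. The parameters of Ref. [4] correspond to $\Delta\approx8$, so that $b_0/a_0\approx3000$. For $\alpha$ of order one, Eq. (37) shows that this range covers about three decades in $\Gamma_{\rm c}$.

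### 5.4 Influence of Non-radiative Losses

Neither $\Gamma_*$ nor $\nu_{\rm c}$ contains $\Gamma_{\rm nr}$ or $\rho$. According to Eq. (31), non-radiative decay only shifts the critical pump rate by $\Gamma_{\rm nr}F_0/(1-F_0)$. The independence of $N_{\rm c}$ from $\Gamma_{\rm nr}$, seen numerically for the rate equations in Ref. [4], is thus an exact property of the master equation in the thermodynamic limit.

## 6 Summary and Outlook

We have proved that the open-dissipative Bose–Einstein distribution describes the stationary state of the multimode master equation in the thermodynamic limit, without factorizing any correlation. For $\Gamma_{\rm c}<\Gamma_*$, all photons in excess of the critical number (32) occupy the ground mode to leading order. For $\Gamma_{\rm c}\ge\Gamma_*$ there is no condensation transition. The linear increase of $N_{\rm c}$ with the loss is the beginning of a curve that diverges at $\Gamma_*$ whenever some excited mode has a higher ratio of emission to loss than the ground mode.

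Our error bounds are asymptotic. We have not evaluated their constants and do not expect the exponents to be optimal, so they provide no numerical error bar at the experimental value $\lambda\approx0.006$. Furthermore, as in Ref. [4], all molecules couple equally to each mode, which excludes spatial hole burning. Lifting these two restrictions is a natural next step.

Since Eqs. (11) and (32) involve only the temperature and the absorption, emission, and loss spectra, they can be tested without fit parameters. A measurement of $N_{\rm c}$ under homogeneous pumping, with the dye diluted step by step so that $\Gamma_*$ approaches $\Gamma_{\rm c}$, would probe the predicted departure from linearity.

## Data availability statement

No data were generated. The numerical input values are quoted from Ref. [4].
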